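\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\NN}{\nat^{\nat}}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\genset}[1]{\langle #1 \rangle}
\newcommand{\jas}{{}^{\smallfrown}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\K}{S_{\leq}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\CC}{\mathfrak{C}}
\DeclareMathOperator{\rank}{rank}

\title{The Relative Ranks of Closed Transformation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergman and Shelah determined the closed subgroups of the symmetric group on $\nat$ over which the whole group is finitely generated. We solve the corresponding problem in the semigroup $\NN$ of all maps on $\nat$, for every closed, and indeed every analytic, subsemigroup $S$. There are two independent combinatorial obstructions, and if both are absent, then $\NN=f_3Sf_2Sf_1Sf_0$ for some maps $f_0,\ldots,f_3$. The same two conditions show that the relative rank of $S$ in $\NN$ is always $0$, $1$, $2$, the dominating number $\dd$, or $\cont$.

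We also prove that every proper analytic subsemigroup of $\NN$ lies in a maximal subsemigroup, and that the uncountable analytic subsemigroups have a two-element basis in the Bergman-Shelah preorder.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $\nat=\{0,1,2,\ldots\}$, and let $\NN$ be the semigroup of all maps from $\nat$ to $\nat$, composed from right to left. The \emph{relative rank} of a set $U\subseteq\NN$, written $\rank(U)$, is the least cardinality of a set $C$ such that the semigroup $\genset{U,C}$ generated by $U\cup C$ is $\NN$. Sierpi\'nski \cite{Sier} showed that any countably many maps lie in a $2$-generated subsemigroup, and so $\rank(U)$ is either at most $2$ or uncountable. The \emph{Bergman-Shelah preorder} is defined by putting $U\preccurlyeq V$ when $U\subseteq\genset{V,C}$ for some countable $C$, and $\approx$ denotes the associated equivalence. Thus $\rank(U)\leq 2$ precisely when $U\approx\NN$.

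We give $\NN$ the topology of pointwise convergence. Its closed submonoids are then the endomorphism monoids of relational structures on $\nat$. A set is \emph{analytic} if it is a continuous image of a closed subset of $\NN$. All Borel sets are analytic, and so are countable unions of analytic sets; see \cite{Kechris}. The \emph{dominating number} $\dd$ is the least size of a subset of $\NN$ containing a pointwise upper bound for each element of $\NN$. It satisfies $\aleph_1\leq\dd\leq\cont$, and it is consistent that both inequalities are strict \cite{BlassH}.

Bergman and Shelah \cite{BS} proved that the symmetric group $S_\infty$ is finitely generated over a closed subgroup $G$ if and only if the pointwise stabiliser in $G$ of every finite set has an infinite orbit. More generally, they showed that the closed subgroups form just four classes under the group version of $\approx$. For semigroups, the question of when $S\approx\NN$ has been studied one family at a time: for permutations and idempotents \cite{HRH}, order-preserving maps \cite{HMR}, endomorphisms of partial orders \cite{HMMR}, and contractions and Lipschitz maps \cite{HHMR, CMMP}. Mesyan \cite{Mesyan} showed that the closed submonoids satisfying certain extra hypotheses, among them having `large stabilizers', form five classes. Mitchell, Morayne, P\'eresse, and Quick \cite{MMPQ} showed that the endomorphism monoid of a preorder, bipartite graph, or tolerance has relative rank $0$, $1$, $2$, or $\dd$, and that each value occurs. For closed subsemigroups in general, Mesyan, Mitchell, Morayne, and P\'eresse \cite{MMMP} exhibited infinite chains and arbitrarily large finite anti-chains, and judged a usable classification to be unlikely. As far as we know, there has been no criterion for an arbitrary closed subsemigroup to have finite relative rank, and no restriction on which uncountable ranks can occur.

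We provide both. In Section \ref{sec_finite} we define two notions of smallness, \emph{narrow} and \emph{$\sigma$-confined}. Roughly speaking, a narrow set offers only boundedly many choices of value at each point of a suitable infinite set, and a confined set cannot send many points far away while keeping them distinct. Theorems \ref{main} and \ref{ranks} state that every analytic $S\subseteq\NN$ satisfies
\[
\rank(S)\ \begin{cases}
\leq 2 &\text{if $S$ is neither narrow nor $\sigma$-confined}\\
=\dd &\text{if $S$ is $\sigma$-confined but not narrow}\\
=\cont &\text{if $S$ is narrow,}
\end{cases}
\]
and that in the first case $\NN=f_3Sf_2Sf_1Sf_0$ for some $f_0,\ldots,f_3\in\NN$. For closed subgroups of $S_\infty$ the criterion reduces to the orbit condition of Bergman and Shelah. For closed semigroups, however, neither obstruction implies the other, three factors of $S$ can be necessary (Theorem \ref{three}), and no Borel criterion exists (Theorem \ref{complete}).

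As an application, every proper analytic subsemigroup of $\NN$ is contained in a maximal subsemigroup (Theorem \ref{maximal}). Finally, we turn from the top of the preorder to the bottom. It was shown in \cite[Theorem 3.1]{MMMP} that below every closed semigroup of cardinality $\cont$ there is another consisting of maps with at most two values. In Theorem \ref{basis} we show that this smaller semigroup can always be taken to be one of two explicit incomparable semigroups. Each of the two covers the trivial class among the analytic classes. This answers the question about covering pairs in \cite[Section 1]{MMMP} when the intermediate semigroups are required to be closed or analytic.

Several questions remain. Which analytic subsemigroups have relative rank exactly $1$? Is it consistent that some subsemigroup, necessarily not analytic, has relative rank outside $\{0,1,2,\dd,\cont\}$? Can the analytic classes of relative rank $\dd$ be classified?

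\section{Finite relative rank}\label{sec_finite}

If $U,V\subseteq\NN$ and $n\in\nat$, then we write $VU=\set{vu}{v\in V,\ u\in U}$ and $U(n)=\set{u(n)}{u\in U}$. Let $Z\subseteq \nat$ be infinite. We say that $U$ has \emph{bounded width on $Z$} if $\sup_{n\in Z}|U(n)|$ is finite, and that $U$ is \emph{slim on $Z$} if it is a countable union of sets of bounded width on $Z$. We call $U$ \emph{narrow} if every infinite subset of $\nat$ has an infinite subset on which $U$ is slim.

We say that $U$ \emph{disperses} an infinite set $P\subseteq\nat$ if, for every finite $F\subseteq P$ and every $r\in\nat$, some $u\in U$ is injective on $F$ and satisfies $u(p)\geq r$ for all $p\in F$. We call $U$ \emph{confined} if it disperses no infinite set, and \emph{$\sigma$-confined} if it is a countable union of confined sets. If $U(n)$ is finite for all $n$, then $U$ is confined. The converse is false. For instance, the maps $n\mapsto\min\set{m\in X}{m>n}$, where $X$ ranges over the infinite subsets of $\nat$, form a confined set: if such a map sends $p$ beyond $p'>p$, then it identifies $p$ and $p'$.

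\begin{thm}\label{main}
If $U$ is an analytic subset of $\NN$, then the following are equivalent:
\begin{itemize}
\item[(i)] $U\approx\NN$;
\item[(ii)] $U$ is neither narrow nor $\sigma$-confined;
\item[(iii)] $\NN=f_3Uf_2Uf_1Uf_0$ for some $f_0,f_1,f_2,f_3\in\NN$.
\end{itemize}
\end{thm}

We need some notation. The set of finite sequences of natural numbers is $\nat^{<\nat}$. The length of a sequence $\sigma$ is $|\sigma|$, its extension by $j$ is $\sigma\jas j$, and $[\sigma]$ is the set of elements of $\NN$ extending it. The initial segment of $x$ of length $n$ is $x|_n$. Fix a bijection $\sigma\mapsto\#\sigma$ from $\nat^{<\nat}$ to $\nat$ such that $\#\sigma<\#(\sigma\jas j)$ for all $\sigma$ and $j$, and a bijection $\pi:\nat\times\nat\to\nat\setminus\{0\}$. We write $y\leq b$ if $y(n)\leq b(n)$ for all $n$, and we set
\[\K=\set{x\in\NN}{x(n)\leq n\text{ for all }n}.\]
This is a closed and confined subsemigroup.

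Two diagonal arguments will be used repeatedly. Firstly, if $Z_0\supseteq Z_1\supseteq\cdots$ are infinite, then there is an infinite $Y\subseteq Z_0$ with $Y\setminus Z_i$ finite for all $i$; we call $Y$ a \emph{pseudo-intersection}. Secondly, every sequence in $\NN$ has a subsequence $(x_r)$ that \emph{settles}, meaning that for each $p$ the value $x_r(p)$ either is eventually constant or tends to infinity with $r$. Note also that if $U$ is slim on $Z$ and $Y\setminus Z$ is finite, then $U$ is slim on $Y$, since $U$ has only countably many restrictions to $Y\setminus Z$.

\begin{lem}\label{ideals}
The class of narrow sets contains all singletons and is closed under taking subsets, countable unions, and products $VU$. The same holds for the class of $\sigma$-confined sets. In particular, if $U\preccurlyeq V$ and $V$ is narrow, or $\sigma$-confined, then so is $U$.
\end{lem}

\begin{proof}
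The assertions about singletons and subsets are clear. The last assertion follows from the others, because for countable $C$ the semigroup $\genset{V,C}$ is a countable union of finite products of $V$ and singletons.

Let $U_0,U_1,\ldots$ be narrow and let $Z$ be infinite. Choose infinite sets $Z\supseteq Z_0\supseteq Z_1\supseteq\cdots$ with $U_i$ slim on $Z_i$. Then $\bigcup_i U_i$ is slim on a pseudo-intersection of these sets. Hence $\bigcup_iU_i$ is narrow.

Next let $V$ be narrow and let $q\in\NN$. We show that $Vq$ is narrow. Any infinite set has an infinite subset $Z$ on which $q$ is constant or injective. In the first case $Vq$ has countably many restrictions to $Z$, and so it is slim on $Z$. In the second case $V$ is slim on some infinite $Y\subseteq q(Z)$, and so $Vq$ is slim on $Z\cap q^{-1}(Y)$.

Now let $U$ and $V$ be narrow and let $Z$ be infinite. After shrinking $Z$, we can write $U=\bigcup_{i\in\nat}U_i$ and find $q_{i,1},\ldots,q_{i,k_i}\in\NN$ such that
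\[U_i(n)\subseteq\{q_{i,1}(n),\ldots,q_{i,k_i}(n)\}\quad\text{for all }n\in Z.\]
The set $\bigcup_{i,j}Vq_{i,j}$ is narrow, and so it is a union of sets $W_0,W_1,\ldots$ of bounded width on some infinite $Y\subseteq Z$. Given $i$ and $m_1,\ldots,m_{k_i}$, consider the products $vu$ where $u\in U_i$, $v\in V$, and $vq_{i,j}\in W_{m_j}$ for all $j$. Their values at $n\in Y$ lie in $\bigcup_jW_{m_j}(n)$, and so they form a set of bounded width on $Y$. These countably many sets cover $VU$. Hence $VU$ is narrow.

For the $\sigma$-confined sets it suffices to show that if $U$ and $V$ are confined, then so is $VU$. Suppose that $VU$ disperses $P=\{p_0,p_1,\ldots\}$. Choose $u_r\in U$ and $v_r\in V$ such that on $\{p_0,\ldots,p_r\}$ the map $v_ru_r$ is injective and has no value below $r$. Passing to a subsequence, we may assume that $(u_r)$ settles. Each $u_r$ is injective on $\{p_0,\ldots,p_r\}$. Hence there are only finitely many $p\in P$ with $u_r(p)\to\infty$, as otherwise $U$ would disperse the set of these points. At each remaining $p\in P$ the sequence $u_r(p)$ has an eventual value, and distinct points have distinct eventual values. The maps $v_r$ show that $V$ disperses the infinite set of these values, a contradiction.
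\end{proof}

The next lemma provides test sets for the two notions. For $t\in2^\nat$ and $h\in\NN$, define $e_t,d_h\in\NN$ by
\[e_t(n)=\#(t|_n),\qquad d_h(0)=0,\qquad d_h(\pi(m,i))=\pi(h(m),i).\]

\begin{lem}\label{tests}
\begin{itemize}
\item[(i)] For every $b\in\NN$ there is $g\in\NN$ such that $\set{y\in\NN}{y\leq b}\subseteq\K g$.
\item[(ii)] Every narrow subset of $E=\set{e_t}{t\in2^\nat}$ is countable.
\item[(iii)] If $H\subseteq\NN$ and $\set{d_h}{h\in H}$ is confined, then $H$ has a pointwise upper bound.
\item[(iv)] $\K$ is not narrow, and $\NN$ is neither narrow nor $\sigma$-confined.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $g\geq b$ be strictly increasing. If $y\leq b$, then let $z$ send $g(n)$ to $y(n)$ for each $n$, and send all other points to $0$. Then $z\in\K$ and $y=zg$.

(ii) Any finitely many distinct elements of $E$ have distinct values at all large $n$. So a subset of $E$ of bounded width on an infinite set is finite.

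(iii) If some $H(m)$ were infinite, then $\set{d_h}{h\in H}$ would disperse $\set{\pi(m,i)}{i\in\nat}$.

(iv) Each $E(n)$ is finite, and so $E\preccurlyeq\K$ by (i). Hence $\K$, and with it $\NN$, is not narrow by (ii) and Lemma \ref{ideals}. Since $\dd$ is uncountable, (iii) shows that $\NN$ is not $\sigma$-confined.
\end{proof}

For the converse direction of Theorem \ref{main} we first pass to a part of $U$ that is large everywhere. Discarding the small open pieces in this way is a standard device, familiar from the theory of $\sigma$-bounded analytic sets \cite{Kechris77}. The passage to a subsequence in part (ii) is in the spirit of Rosenthal's dichotomy \cite{Rosenthal}. We say that $|U(n)|\to\infty$ \emph{along $Y$} if $U$ has bounded width on no infinite subset of $Y$.

\begin{lem}\label{kernel}
Let $U$ be the image of a closed set $X_0\subseteq\NN$ under a continuous map $\varphi:X_0\to\NN$.
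\begin{itemize}
\item[(i)] If $U$ is not $\sigma$-confined, then there is a non-empty closed $X\subseteq X_0$ such that $\varphi(O)$ disperses an infinite set for every non-empty relatively open $O\subseteq X$.
\item[(ii)] If $U$ is not narrow, then there are a non-empty closed $X\subseteq X_0$ and an infinite $Y\subseteq\nat$ such that $|\varphi(O)(n)|\to\infty$ along $Y$ for every non-empty relatively open $O\subseteq X$.
\end{itemize}
\end{lem}

\begin{proof}
Write $U_\sigma=\varphi([\sigma]\cap X_0)$. Suppose that $\mathcal I$ is a family of sets closed under subsets and countable unions, and that $U\notin\mathcal I$. Let $X(\mathcal I)$ be obtained from $X_0$ by removing every $[\sigma]$ with $U_\sigma\in\mathcal I$. Then $X(\mathcal I)$ is closed, and $R=\varphi(X_0\setminus X(\mathcal I))$ belongs to $\mathcal I$. In particular, $X(\mathcal I)$ is non-empty. A non-empty relatively open $O\subseteq X(\mathcal I)$ contains a non-empty set $[\sigma]\cap X(\mathcal I)$, and then
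\begin{equation}\label{piece}
U_\sigma\notin\mathcal I\quad\text{and}\quad U_\sigma\subseteq\varphi(O)\cup R.
\end{equation}

(i) Let $\mathcal I$ consist of the $\sigma$-confined sets and let $X=X(\mathcal I)$. By \eqref{piece}, $\varphi(O)$ is not confined.

(ii) Let $Z_0$ be an infinite set such that $U$ is not slim on any infinite subset of $Z_0$. Given $Z_i$, let $\sigma$ be the sequence with $\#\sigma=i$. If $U_\sigma$ is slim on some infinite subset of $Z_i$, then let $Z_{i+1}$ be such a subset; otherwise let $Z_{i+1}=Z_i$. Let $Y$ be a pseudo-intersection of the $Z_i$. If $\#\sigma=i$ and $U_\sigma$ is slim on an infinite $Y'\subseteq Y$, then it is slim on $Y'\cap Z_i$, hence on $Z_{i+1}$, and hence on $Y$.

Let $\mathcal I$ consist of the sets slim on $Y$ and let $X=X(\mathcal I)$. Suppose that $\varphi(O)$ has bounded width on an infinite $Y'\subseteq Y$. Then the set $U_\sigma$ in \eqref{piece} is slim on $Y'$, and so it is slim on $Y$. This contradicts $U_\sigma\notin\mathcal I$.
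\end{proof}

In the next two lemmas $X$ is a non-empty closed subset of $\NN$, equipped with the usual complete metric, $\varphi:X\to\NN$ is continuous, and $W=\varphi(X)$. Both proofs build a tree of choices, as in \cite{BS} and \cite[Lemma 3.2]{MMMP}, using the following consequence of continuity:
\begin{itemize}
\item[$(\star)$] if $O$ is open in $X$, $\alpha\in O$, and $F\subseteq\nat$ is finite, then $\alpha$ has clopen neighbourhoods $O'\subseteq O$ of arbitrarily small diameter such that all elements of $\varphi(O')$ agree with $\varphi(\alpha)$ on $F$.
\end{itemize}

\begin{lem}\label{compact}
Suppose that $Y\subseteq\nat$ is infinite and that $|\varphi(O)(n)|\to\infty$ along $Y$ for every non-empty open $O\subseteq X$. Then $\K\subseteq fWg$ for some $f,g\in\NN$.
\end{lem}

\begin{proof}
Let $\Sigma_k=\set{u|_k}{u\in\K}$, which is a finite set. By recursion on $k$ we choose points $p_k\in Y$, non-empty clopen sets $O_\sigma\subseteq X$ for $\sigma\in\Sigma_k$, and numbers $v(\tau)$ for $\tau\in\Sigma_{k+1}$. We require that $v$ is injective and that, whenever $\tau=\sigma\jas j\in\Sigma_{k+1}$:
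\begin{itemize}
\item[(a)] $O_\tau\subseteq O_\sigma$, and $O_\tau$ has diameter at most $2^{-|\tau|}$;
\item[(b)] $x(p_k)=v(\tau)$ for all $x\in\varphi(O_\tau)$.
\end{itemize}
Start with $O_\emptyset=X$. Given the $O_\sigma$ for $\sigma\in\Sigma_k$, choose $p_k\in Y$ so large that each set $\varphi(O_\sigma)(p_k)$ has at least $|\Sigma_1|+\cdots+|\Sigma_{k+1}|$ elements. We can then choose the numbers $v(\sigma\jas j)\in\varphi(O_\sigma)(p_k)$ one at a time, never repeating an earlier value of $v$. The sets $O_{\sigma\jas j}$ are provided by $(\star)$.

Let $g(k)=p_k$, and let $f$ be any map with $f(v(\sigma\jas j))=j$ for all $\sigma\jas j$ in the domain of $v$. If $u\in\K$, then by (a) the sets $O_{u|_k}$ have a common point $\alpha$. By (b), $f\varphi(\alpha)g(k)=f(v(u|_{k+1}))=u(k)$ for all $k$.
\end{proof}

The following lemma is the main step. The points at which $W$ can be made large depend on the choices already made, and so they cannot be reached by one fixed map. We use an element of $\K$ to reach the first such point, one application of $W$ to locate a second, and another application of $W$ to read off the required value.

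\begin{lem}\label{full}
Suppose that $\varphi(O)$ disperses an infinite set for every non-empty open $O\subseteq X$. Then $\NN=hWfW\K g$ for some $f,g,h\in\NN$.
\end{lem}

\begin{proof}
By recursion on $\#\sigma$ we choose, for each $\sigma\in\nat^{<\nat}$, a non-empty clopen set $O_\sigma\subseteq X$, an injection $p_\sigma:\nat\to\nat$ whose image is dispersed by $\varphi(O_\sigma)$, and numbers $v(\sigma,n)$ for $n<\#\sigma$. We require that $v$ is injective and that, whenever $\tau=\sigma\jas j$:
\begin{itemize}
\item[(a)] $O_\tau\subseteq O_\sigma$, and $O_\tau$ has diameter at most $2^{-|\tau|}$;
\item[(b)] $x(p_\sigma(n))=v(\tau,n)$ for all $x\in\varphi(O_\tau)$ and all $n<\#\tau$.
\end{itemize}
Start with $O_\emptyset=X$ and any suitable $p_\emptyset$; note that $\#\emptyset=0$. When we reach $\tau=\sigma\jas j$, the objects $O_\sigma$ and $p_\sigma$ have been defined, and only finitely many values of $v$ have been chosen. So there is $\alpha\in O_\sigma$ such that, on $\set{p_\sigma(n)}{n<\#\tau}$, the map $\varphi(\alpha)$ is injective and exceeds all of those values. Put $v(\tau,n)=\varphi(\alpha)(p_\sigma(n))$ for $n<\#\tau$. Then $(\star)$ provides $O_\tau$, and the hypothesis provides $p_\tau$.

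Since $v$ is injective, there are $f,h\in\NN$ such that, whenever $\tau=\sigma\jas j$ and $n<\#\tau$,
\[f(v(\tau,n))=p_\tau(n),\qquad\text{and}\qquad h(v(\tau,n))=w(n)\ \text{ if $j=\#w$ and $n<|w|$}.\]
Let $b(n)=\max\set{p_\sigma(n)}{\#\sigma\leq n}$, and let $g$ be given by Lemma \ref{tests}(i) for this $b$.

Let $u\in\NN$ be arbitrary. Define $\beta\in\NN$ and numbers $r_k$ recursively by
\[r_k=\#(\beta|_k)\quad\text{and}\quad\beta(k)=\#(u|_{r_k}).\]
Then $0=r_0<r_1<\cdots$. By (a) the sets $O_{\beta|_k}$ have a common point $\alpha$, and we put $x=\varphi(\alpha)$. Define $y(n)=p_{\beta|_k}(n)$ for $r_k\leq n<r_{k+1}$. Then $y\leq b$, and so $y\in\K g$. If $r_k\leq n<r_{k+1}$, then two applications of (b) give
\[xy(n)=v(\beta|_{k+1},n),\qquad fxy(n)=p_{\beta|_{k+1}}(n),\qquad xfxy(n)=v(\beta|_{k+2},n).\]
The last entry of $\beta|_{k+2}$ is $\#(u|_{r_{k+1}})$, and $n<r_{k+1}$. Hence $hxfxy(n)=u(n)$. Therefore $u=hxfxy\in hWfW\K g$.
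\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (iii) implies (i), and (i) implies (ii) by Lemmas \ref{ideals} and \ref{tests}(iv). Assume (ii). Lemmas \ref{kernel}(i) and \ref{full} give $\NN=f_3Uf_2U\K g$ for some $f_3,f_2,g$. Lemmas \ref{kernel}(ii) and \ref{compact} give $\K\subseteq f_1Ug'$ for some $f_1,g'$. So (iii) holds with $f_0=g'g$.
\end{proof}

The same lemmas identify what each obstruction means on its own.

\begin{cor}\label{separate}
Let $U\subseteq\NN$ be analytic. Then $U$ is not narrow if and only if $\K\preccurlyeq U$, and $U$ is not $\sigma$-confined if and only if $U\cup\K\approx\NN$.
\end{cor}

For a closed semigroup $S$ we can take $X_0=S$ and let $\varphi$ be the identity. Lemmas \ref{kernel}, \ref{compact}, and \ref{full} then give the criterion in the following positive form.

\begin{cor}\label{closed}
A closed subsemigroup $S$ of $\NN$ has finite relative rank if and only if there are non-empty closed sets $V,W\subseteq S$ and an infinite $Y\subseteq\nat$ such that:
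\begin{itemize}
\item[(i)] $|O(n)|\to\infty$ along $Y$ for every non-empty relatively open $O\subseteq V$;
\item[(ii)] every non-empty relatively open subset of $W$ disperses an infinite set.
\end{itemize}
\end{cor}

To compare this with \cite{BS}, let $G$ be a closed subgroup of $S_\infty$, and let $G_k$ be the pointwise stabiliser of $\{0,\ldots,k\}$ in $G$. If some $G_k$ has only finite orbits, then its countably many left cosets are confined, and so $G$ is $\sigma$-confined. Otherwise, choose distinct points $p_k$ with $p_k$ in an infinite orbit of $G_k$. A left coset of $G_k$ takes infinitely many values at $p_l$ for every $l\geq k$, and it disperses the orbit of $p_k$ by P. M. Neumann's separation lemma \cite{Neumann}. These cosets form a basis for the Polish space $G$, and so, by the Baire Category Theorem, $G$ is neither narrow nor $\sigma$-confined. Thus for closed groups Theorem \ref{main}(ii) is exactly the condition of Bergman and Shelah.

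\section{The possible relative ranks}

The two obstructions also determine the relative rank when it is infinite.

\begin{thm}\label{ranks}
Let $U$ be an analytic subset of $\NN$. If $U$ is narrow, then $\rank(U)=\cont$. If $U$ is $\sigma$-confined but not narrow, then $\rank(U)=\dd$. In all other cases $\rank(U)\leq2$.
\end{thm}

The values $0$, $1$, $2$, and $\dd$ are attained by closed semigroups \cite{MMPQ}, and the trivial semigroup has relative rank $\cont$. The lower bounds in Theorem \ref{ranks} require no definability.

\begin{lem}\label{lower}
Let $\kappa$ be an infinite cardinal, and suppose that $\NN$ is generated by the union of a family of at most $\kappa$ sets. If all of these sets are narrow, then $\kappa\geq\cont$. If all are $\sigma$-confined, then $\kappa\geq\dd$.
\end{lem}

\begin{proof}
The semigroup $\NN$ is the union of the finite products of members of the family, and there are at most $\kappa$ such products. In the first case each product is narrow by Lemma \ref{ideals}, and so it contains only countably many of the $\cont$ elements of $E$. In the second case $\NN$ is a union of $\kappa$ confined sets. By Lemma \ref{tests}(iii), $\NN$ is then also a union of $\kappa$ sets each having a pointwise upper bound.
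\end{proof}

\begin{proof}[Proof of Theorem \ref{ranks}]
Singletons are narrow and confined. So Lemma \ref{lower} shows that $\rank(U)=\cont$ if $U$ is narrow, and that $\rank(U)\geq\dd$ if $U$ is $\sigma$-confined. By Lemma \ref{tests}(i), $\NN$ is a union of $\dd$ sets of the form $\K g$. If $U$ is not narrow, then $\K\preccurlyeq U$ by Corollary \ref{separate}, and so $\rank(U)\leq\dd$. The remaining case is Theorem \ref{main}.
\end{proof}

\begin{cor}
If $\NN$ is generated by the union of a family of fewer than $\dd$ analytic sets, then the union of at most two of these sets has relative rank at most $2$.
\end{cor}

\begin{proof}
By Lemma \ref{lower}, some member of the family is not narrow and some member is not $\sigma$-confined. Apply Theorem \ref{main} to their union.
\end{proof}

Every $\boldsymbol{\Sigma}^1_2$ set, and in particular every co-analytic set, is a union of $\aleph_1$ Borel sets \cite[Chapter 25]{Jech}. The next corollary therefore applies to all such sets.

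\begin{cor}
If $U\subseteq\NN$ is a union of $\aleph_1$ analytic sets, then $\rank(U)\in\{0,1,2,\dd,\cont\}$.
\end{cor}

\begin{proof}
Let $U=\bigcup_{\xi<\omega_1}U_\xi$ with each $U_\xi$ analytic, and suppose that $\kappa=\rank(U)>2$. Then $\kappa\geq\aleph_1$. If every $U_\xi$ is narrow, then $\kappa=\cont$ by Lemma \ref{lower}. Otherwise some $U_\eta$ is not narrow. Since $U_\xi\cup U_\eta\not\approx\NN$, Theorem \ref{main} shows that every $U_\xi$ is $\sigma$-confined. Hence $\dd\leq\kappa\leq\rank(U_\eta)=\dd$ by Lemma \ref{lower} and Theorem \ref{ranks}.
\end{proof}

\section{Limits of the criterion}

In $S_\infty$ there is a greatest class of closed subgroups below the top class \cite{BS}. The next theorem shows that $\NN$ has no such class, that both conditions in Theorem \ref{main}(ii) are needed, and that Theorem \ref{main}(iii) cannot be shortened.

\begin{thm}\label{three}
There is a closed subsemigroup $S\approx\NN$ such that:
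\begin{itemize}
\item[(i)] $S$ is the union of two closed subsemigroups, one confined and one narrow, whose relative ranks are $\dd$ and $\cont$, respectively;
\item[(ii)] $f_2Sf_1Sf_0\neq\NN$ for all $f_0,f_1,f_2\in\NN$.
\end{itemize}
\end{thm}

To turn sets into semigroups we use a variant of \cite[Lemma 2.3]{MMMP}. For $x\in\NN$ define $x^\flat$ by $x^\flat(2n)=0$ and $x^\flat(2n+1)=2x(n)$. Any product $x^\flat y^\flat$ is the constant map $\mathbf 0$. So if $U$ is closed and contains $\mathbf 0$, then $U^\flat=\set{x^\flat}{x\in U}$ is a closed semigroup. There are fixed maps $k,l,k',l'$ such that $x=kx^\flat l$ and $x^\flat=k'xl'$ whenever $x(0)=0$. Hence $U^\flat\approx U$ if every element of $U$ fixes $0$. In this section we abbreviate $\pi(\#\sigma,i)$ to $\pi(\sigma,i)$.

\begin{proof}[Proof of Theorem \ref{three}]
For $\beta\in\NN$ let $M_\beta=\set{\pi(\beta|_k,i)}{k\in\nat,\ i\leq\beta(k)}$. Any two of these sets have finite intersection. Define $a_\beta$ to be $0$ outside $M_\beta$, and put
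\[a_\beta(\pi(\beta|_k,i))=\pi(\beta|_{k+1},i)\quad\text{for }i\leq\beta(k).\]
The map $\beta\mapsto a_\beta$ is continuous. If a sequence $(a_{\beta_j})$ converges, then evaluating at the points $\pi(\sigma,0)$ shows, by induction on $k$, that $\beta_j|_k$ is eventually constant. Hence $A=\set{a_\beta}{\beta\in\NN}$ is closed.

The set $\set{a_\beta}{\beta\in[\sigma]}$ disperses $\set{\pi(\sigma,i)}{i\in\nat}$ for each $\sigma$. So $U=A\cup\K\approx\NN$ by Lemma \ref{full}. On the other hand, $A$ is narrow. Indeed, every infinite set has an infinite subset $Y$ that has infinite intersection with at most one $M_\beta$, and $A$ has only countably many restrictions to such a set $Y$. Therefore $S=U^\flat$ is the union of $(\K)^\flat$ and $(A\cup\{\mathbf 0\})^\flat$, and (i) follows from Theorem \ref{ranks}.

Since $S=k'Ul'$, to prove (ii) it suffices to show that $f_2Uf_1Uf_0\neq\NN$ for any given $f_0,f_1,f_2$. Suppose that $u=f_2xf_1yf_0$ is injective, where $x,y\in U$, and put $z=f_1yf_0$. If $y=a_\gamma$, then $f_0$ is injective and all but at most one point of its image lies in $M_\gamma$. This holds for at most one $\gamma$. Otherwise $y\in\K$. Hence $z\leq b$ for some $b$ depending only on $f_0$ and $f_1$.

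If $x\in\K$, then $u(0)\leq\max\set{f_2(m)}{m\leq b(0)}$. Suppose instead that $x=a_\beta$. As $xz$ is injective, for all large $n$ we have $z(n)=\pi(\sigma_n,i_n)\in M_\beta$, and $|\sigma_n|\to\infty$. So there is $n$ such that $\sigma_n$ is a proper initial segment of $\sigma_{n+1}$. For this $n$,
\[u(n)=f_2\big(\pi(\sigma_{n+1}|_{|\sigma_n|+1},i_n)\big).\]
The right-hand side is determined by $z(n)\leq b(n)$ and $z(n+1)\leq b(n+1)$, and so it has finitely many possible values for each $n$. It follows that there is $e\in\NN$ such that every injective $u\in f_2Uf_1Uf_0$ satisfies $u(n)\leq e(n)$ for some $n$. An injection exceeding $e$ everywhere is therefore not in $f_2Uf_1Uf_0$.
\end{proof}

We identify a closed set $S\subseteq\NN$ with its tree $\set{x|_n}{x\in S,\ n\in\nat}$, so that the closed sets form a standard Borel space. The orbit condition of Bergman and Shelah is a Borel condition on this tree. The quantifiers over subsets in Corollary \ref{closed}, in contrast, cannot be avoided.

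\begin{thm}\label{complete}
The set of closed subsemigroups of $\NN$ with finite relative rank is complete analytic. In particular, it is not Borel.
\end{thm}

\begin{proof}
A closed set is a semigroup if and only if its tree contains the composite of any two of its nodes whenever that composite is defined. This is a Borel condition. The criterion in Corollary \ref{closed} asserts the existence of two subtrees, a set $Y$, and a dispersed set for each node of the second subtree, subject to conditions that quantify only over countable sets. So the set in the theorem is analytic.

The trees $T\subseteq\nat^{<\nat}$ with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kechris}. Given $T$, let $U_T$ consist of the $x\in\NN$ that vanish outside $\set{\pi(\sigma,0)}{\sigma\in L}$ for some chain $L\subseteq T$. Then $U_T^\flat$ is a closed semigroup equivalent to $U_T$. A finite sequence belongs to the tree of $U_T^\flat$ if and only if its extension by zeros belongs to $U_T^\flat$, and so this tree depends continuously on $T$. If $T$ has no infinite branch, then $U_T$ is countable. If $\beta$ is an infinite branch, then $U_Tg=\NN$ where $g(k)=\pi(\beta|_k,0)$.
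\end{proof}

Some definability hypothesis is needed in Theorem \ref{main}. It is consistent that $\aleph_1<\cont$ and that some $H\subseteq\NN$ of size $\aleph_1$ is not a countable union of pointwise bounded sets \cite{BlassH}. In that case $\set{d_h}{h\in H}$ and $\aleph_1$ elements of $E$ generate a semigroup that is neither narrow nor $\sigma$-confined, by Lemma \ref{tests}. This semigroup has size $\aleph_1$, and so it is not equivalent to $\NN$.

\section{Maximal subsemigroups}

Macpherson and Praeger \cite{MP} proved that a subgroup of $S_\infty$ that is not highly transitive, and hence any proper closed subgroup, lies in a maximal subgroup. Under suitable set-theoretic assumptions this fails for some proper subgroups \cite{BST}. East, Mitchell, and P\'eresse \cite[Section 3]{EMP} considered the analogous problem for $\NN$, and settled it for countable subsemigroups and for those of finite relative rank. Theorem \ref{main} allows us to settle it for all analytic subsemigroups.

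\begin{thm}\label{maximal}
Every proper analytic subsemigroup of $\NN$ is contained in a maximal subsemigroup of $\NN$.
\end{thm}

We say that a set $X\subseteq\nat$ \emph{absorbs} $U\subseteq\NN$ if there are $v_0,\ldots,v_k\in U$ and sets $D_0,\ldots,D_k$ with union $\nat$ such that each $v_j$ maps $D_j$ injectively into $X$.

\begin{lem}\label{absorb}
If $U$ is narrow or $\sigma$-confined, then some infinite set $X\subseteq\nat$ does not absorb $U$.
\end{lem}

\begin{proof}
Suppose first that $U$ is narrow. Let $U$ be slim on the infinite set $Z$, and let $\mathcal F$ be a non-principal ultrafilter containing $Z$. There is a countable $Q\subseteq\NN$ such that every $v\in U$ agrees with some $q\in Q$ on a member of $\mathcal F$. If $q$ is injective on a member of $\mathcal F$, then $\set{X}{q^{-1}(X)\in\mathcal F}$ is a non-principal ultrafilter, and so it contains at most one member of any almost disjoint family. There is an uncountable almost disjoint family of infinite sets. Hence there is an infinite $X$ such that no $q\in Q$ maps a member of $\mathcal F$ injectively into $X$. The same is then true of every $v\in U$. Since any finite cover of $\nat$ includes a member of $\mathcal F$, the set $X$ does not absorb $U$.

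Now suppose that $U$ is the union of the confined sets $U_0,U_1,\ldots$. Let $(V_0,\ldots,V_k)$ be a finite tuple of these sets, and let $m\in\nat$. We claim that there is $r\in\nat$ for which the following is impossible:
\begin{itemize}
\item[$(\ast)$] there are $v_j\in V_j$ and sets $D_j$ with union $\nat$ such that, on $D_j$, the map $v_j$ is injective and has at most $m$ values below $r$.
\end{itemize}
If not, then choose witnesses $v_j^r$ and $D_j^r$ for every $r$. Passing to a subsequence, we may assume that each sequence $(v_j^r)_r$ settles, and that for all $p$ and $j$ the truth value of $p\in D_j^r$ is eventually constant. For some $j$, infinitely many points lie in $D_j^r$ for all large $r$. At most $m$ of these points $p$ can have $v_j^r(p)$ eventually constant, and $V_j$ disperses the set of the others. This contradiction proves the claim.

Enumerate all finite tuples of the sets $U_i$, and let $r_m$ be given by the claim for the $m$th tuple and the number $m$. Choose $X=\{x_0<x_1<\cdots\}$ with $x_m\geq r_m$ for all $m$. Then $X$ has at most $m$ elements below $r_m$. So if $X$ absorbed $U$, then $(\ast)$ would hold for the $m$th tuple and $r_m$ for some $m$.
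\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
Let $S$ be a proper analytic subsemigroup. If $M$ is a proper subsemigroup and $\genset{M,F}=\NN$ with $F$ finite, then, as noted in \cite{EMP}, Zorn's Lemma gives a subsemigroup that is maximal subject to containing $M$ and not containing $F$. This is a maximal subsemigroup of $\NN$. So it suffices to find a proper $M\supseteq S$ of finite relative rank.

If $S\approx\NN$, then take $M=S$. Otherwise $S^1=S\cup\{1_\nat\}$ is narrow or $\sigma$-confined by Theorem \ref{main}, and by Lemma \ref{absorb} some infinite set $X$ does not absorb $S^1$. Let $T$ be the set of maps fixing every point outside $X$, let $M=\genset{S,T}$, and let $g:\nat\to X$ be a bijection. Then $Tg=\NN$, and so it remains to show that $g\notin M$.

Suppose that $g=w_k\cdots w_1$ with each $w_i\in S\cup T$. For $0\leq j\leq k$, let $D_j$ be the set of $n$ for which $j$ is least with $w_j\cdots w_1(n)\in X$, the empty product being $1_\nat$. These sets cover $\nat$. Let $v_j\in S^1$ be obtained from $w_j\cdots w_1$ by deleting the factors in $T$. When $w_j\cdots w_1$ is evaluated at a point of $D_j$, every factor is applied to a point outside $X$. Hence $v_j$ agrees with $w_j\cdots w_1$ on $D_j$. The latter map is injective because $g$ is, and so $v_j$ maps $D_j$ injectively into $X$. Thus $X$ absorbs $S^1$, a contradiction.
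\end{proof}

\section{The two minimal classes}

In this section we identify $\nat$ with the set $2^{<\nat}$ of finite binary sequences whenever it is the domain of one of the maps $b_t$, $c_t$, $g$ below. If $t\in2^\nat$ does not extend $s\in2^{<\nat}$, then we say that $t$ is \emph{left} or \emph{right} of $s$ according as $t$ has the value $0$ or $1$ at the first place where they differ. Let $b_t$ and $c_t$ be the characteristic functions of the branch and the cut
\[B_t=\set{s}{t\text{ extends }s}\quad\text{and}\quad C_t=\set{s}{t\text{ is left of }s},\]
respectively. Let $\BB$ consist of all the maps $b_t$ and $1-b_t$, together with the constants $0$ and $1$. Define $\CC$ in the same way from the maps $c_t$. Both are compact subsemigroups of $\NN$ of cardinality $\cont$.

\begin{thm}\label{basis}
The semigroups $\BB$ and $\CC$ are incomparable under $\preccurlyeq$, and every uncountable analytic set $U\subseteq\NN$ satisfies $\BB\preccurlyeq U$ or $\CC\preccurlyeq U$. Consequently, if $U$ is analytic and $U\preccurlyeq\BB$, then $U\approx\{1_\nat\}$ or $U\approx\BB$, and likewise for $\CC$.
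\end{thm}

Branches and cuts also appear among the canonical objects in the theory of Rosenthal compacta \cite{Tod, ADK}, which uses similar partition arguments. It is known that every uncountable analytic almost disjoint family contains, in a suitable sense, a copy of the family of branches \cite[Theorem 8.1]{Aviles}.

Order $2^\nat$ lexicographically, and write $\Delta(x,y)$ for the first place where distinct $x,y\in2^\nat$ differ. We use the following theorem of Galvin, which is the case $n=3$ of the main theorem of \cite{Blass}: \emph{if $P\subseteq2^\nat$ is perfect and the triples $x<y<z$ from $P$ are continuously coloured with finitely many colours, then the triples from some perfect $Q\subseteq P$ receive at most two colours.}

\begin{lem}\label{canonical}
Let $P\subseteq2^\nat$ be perfect. Then there are $\varepsilon,\delta\in\{0,1\}$, elements $x_t\in P$ for $t\in2^\nat$, and numbers $n_s$ for $s\in2^{<\nat}$, such that
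\[x_t(n_s)=\begin{cases}
\varepsilon&\text{if $t$ is left of $s$}\\
j&\text{if $t$ extends $s\jas j$}\\
\delta&\text{if $t$ is right of $s$.}
\end{cases}\]
\end{lem}

\begin{proof}
If $x<y<z$, then $\Delta(x,y)\neq\Delta(y,z)$. Give this triple the colour $\big(0,x(\Delta(y,z))\big)$ if $\Delta(x,y)<\Delta(y,z)$, and the colour $\big(1,z(\Delta(x,y))\big)$ otherwise. The colouring is continuous; let $Q$ be given by Galvin's theorem. Every perfect set contains triples of both kinds, and so the colours on $Q$ are $(0,\varepsilon)$ and $(1,\delta)$ for some $\varepsilon$ and $\delta$.

The splitting nodes of $Q$ form a copy of the binary tree. So there are an order-preserving bijection $t\mapsto x_t$ from $2^\nat$ to $Q$ and numbers $n_s$, strictly increasing along each branch, such that $\Delta(x_{t'},x_{t''})=n_s$ whenever $t'$ extends $s\jas0$ and $t''$ extends $s\jas1$. For such $t'$ and $t''$ we have $x_{t'}(n_s)=0$ and $x_{t''}(n_s)=1$. If $t$ is left of $s$, then $x_t<x_{t'}<x_{t''}$ and $\Delta(x_t,x_{t'})<n_s$, and so $x_t(n_s)=\varepsilon$. If $t$ is right of $s$, then the triple $x_{t'}<x_{t''}<x_t$ shows in the same way that $x_t(n_s)=\delta$.
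\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
Let $U$ be uncountable and analytic. Then $U$ contains a copy of the Cantor set \cite[Theorem 29.1]{Kechris}. By \cite[Lemma 3.2]{MMMP}, for every closed $V\subseteq\NN$ of cardinality $\cont$ there is $f\in2^\nat$ such that $fV$ contains a copy of the Cantor set. Hence $fU$ contains a perfect set $P\subseteq2^\nat$ for some $f$. Apply Lemma \ref{canonical} to $P$.

Let $\gamma=1-\varepsilon$ if $\varepsilon=\delta$, and let $\gamma=\delta$ otherwise. For a finite or infinite binary sequence $s$, write $s^*=(\gamma,s(0),\gamma,s(1),\ldots)$, and define $g(s)=n_{s^*}$ for $s\in2^{<\nat}$. If $t$ is left or right of $s$, then $t^*$ is left or right of $s^*$, respectively. If $t$ extends $s$, then $t^*$ extends $s^*\jas\gamma$. So $x_{t^*}g\in fUg$ takes the value $\varepsilon$, $\gamma$, or $\delta$ at $s$ according as $t$ is left of $s$, extends $s$, or is right of $s$. If $\varepsilon=\delta$, then this map is $b_t$ or $1-b_t$. If $\varepsilon\neq\delta$, then it is $c_t$ or $1-c_t$. Adjoining the transposition $(0\ 1)$ and two constants, we obtain $\BB\preccurlyeq U$ or $\CC\preccurlyeq U$.

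It remains to prove that $\BB$ and $\CC$ are incomparable; the final assertion of the theorem then follows at once. The sets $B_t$ are pairwise incomparable under inclusion and have finite pairwise intersections. The sets $C_t$ are distinct and form a chain. Let $G$ be any countable submonoid of $\NN$.

Suppose that $b_t\in\genset{\CC,G}\setminus G$. Considering the rightmost factor from $\CC$, we can write $b_t=hyg$ with $h\in\NN$, $y\in\CC$, and $g\in G$. Hence $B_t$ or its complement equals $g^{-1}(C_{t'})$ for some $t'$. For fixed $g$ the sets $g^{-1}(C_{t'})$ form a chain, and so at most two values of $t$ arise. Thus $\genset{\CC,G}$ contains only countably many $b_t$, and $\BB\not\preccurlyeq\CC$.

Similarly, if $c_t\in\genset{\BB,G}\setminus G$ is not constant, then $C_t$ or its complement equals $g^{-1}(B_{t'})$ for some $g\in G$ and some $t'$. If $g^{-1}(B_{t'})\subsetneq g^{-1}(B_{t''})$, then $g^{-1}(B_{t'})=g^{-1}(B_{t'}\cap B_{t''})$ is the preimage of a finite set. So, for fixed $g$, every chain of sets of the form $g^{-1}(B_{t'})$ is countable. Thus $\genset{\BB,G}$ contains only countably many $c_t$, and $\CC\not\preccurlyeq\BB$.
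\end{proof}

\end{document}
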